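\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}

\title{\bf The existence of designs with orthogonal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
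Two partitions of a design into smaller designs are orthogonal if any two classes, one from each partition, share at most one block. Room squares, Kirkman squares and generalized Room squares of higher degree are all of this form. Lamken (J.\ Combin.\ Des.\ 17 (2009), 425--447) proved that Steiner systems of strength two with any fixed number of mutually orthogonal parallelisms exist for all large admissible orders. For higher strength, only special constructions were known. We settle the asymptotic existence problem for every fixed strength, block size and index, and for any fixed number of resolutions of prescribed strengths and indices: the divisibility conditions and one counting inequality are the only obstructions. In particular, for large $n$, a generalized Room square of degree $k$ and order $n$ exists if and only if $k$ divides $n$, which is an orthogonal version of Baranyai's theorem. Likewise, orthogonal large sets of Steiner systems $S(s,k,n)$ exist for large admissible $n$ if and only if $k\geq2s$. The proof reduces the problem to a mixed covering and packing problem, which we solve with random colorings and Keevash's theorem on labelled complexes.
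\end{abstract}

\noindent\textbf{Keywords:} Orthogonal resolutions, Room square, Kirkman square, Baranyai's theorem, large set.

\noindent\textbf{2020 MSC:} Primary 05B05, 05B15; Secondary 05B30, 05C70, 05D40.

\section{Introduction}\label{sec:intro}

One of the oldest themes of design theory, dating from Kirkman's schoolgirl problem \cite{Kirkman}, is to split a design into smaller designs. For integers $1\leq t\leq k\leq n$ and $\lambda\geq1$, a $t$-$(n,k,\lambda)$ \emph{design} is a family of $k$-subsets of $[n]$, its \emph{blocks}, in which each $t$-subset lies in exactly $\lambda$ blocks. Repeated blocks are permitted and are regarded as distinct. A design with $\lambda=1$ is a \emph{Steiner system} $S(t,k,n)$, so that $S(k,k,n)$ is the complete $k$-uniform hypergraph. Write $(x)_j=x(x-1)\cdots(x-j+1)$. A $t$-$(n,k,\lambda)$ design has $\lambda(n)_t/(k)_t$ blocks, and its existence forces
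\begin{equation}\label{eq:div}
\binom{k-j}{t-j}\ \Bigm|\ \lambda\binom{n-j}{t-j}\qquad\text{for }0\leq j<t.
\end{equation}
Keevash \cite{Keevash2014} showed that these conditions suffice when the other parameters are fixed and $n$ is large. A second proof is due to Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

For $1\leq s<t$, an \emph{$(s,\mu)$-resolution} of a $t$-$(n,k,\lambda)$ design is a partition of its blocks into $s$-$(n,k,\mu)$ designs, called \emph{classes}. A $(1,1)$-resolution is a \emph{parallelism}, and a resolution of the complete hypergraph is a \emph{large set}. Baranyai \cite{Baranyai} proved that the complete $k$-uniform hypergraph has a parallelism whenever $k\mid n$. Ray-Chaudhuri and Wilson \cite{RW} established the asymptotic existence of Steiner systems of strength two with a parallelism. Keevash \cite{Keevash2018} extended their theorem to all strengths, and also proved the asymptotic existence of large sets. This paper concerns designs that carry several resolutions whose classes overlap as little as possible.

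\subsection{Orthogonal resolutions}

\begin{definition}
Resolutions $(\cR_i)_{i\in I}$ of the same design are \emph{jointly orthogonal} if any classes, one chosen from each $\cR_i$, have at most one block in common. For two resolutions we simply say \emph{orthogonal}. Resolutions are \emph{mutually orthogonal} if every two of them are orthogonal.
\end{definition}

There are two kinds of necessary conditions. Suppose that a $t$-$(n,k,\lambda)$ design has an $(s_i,\mu_i)$-resolution $\cR_i$ for each $i\in[d]$. Put $(s_0,\mu_0)=(t,\lambda)$ and
\begin{equation}\label{eq:b}
b_i=\mu_i\frac{(n)_{s_i}}{(k)_{s_i}}\qquad\text{for }0\leq i\leq d.
\end{equation}
Then $\cR_i$ has $N_i=b_0/b_i$ classes. We call $n$ \emph{admissible} if every $N_i$ is an integer and \eqref{eq:div} holds with $(s_i,\mu_i)$ in place of $(t,\lambda)$ for all $0\leq i\leq d$. Next, if $(\cR_i)_{i\in I}$ is jointly orthogonal, then a block is determined by the classes containing it, and hence
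\begin{equation}\label{eq:count}
\prod_{i\in I}N_i\geq b_0.
\end{equation}

Two orthogonal resolutions are usually displayed as an array, with one resolution indexing the rows and the other the columns. Two orthogonal parallelisms of the complete graph form a \emph{Room square}. An example already appears in \cite{Kirkman}, and Room squares exist for all even $n\notin\{4,6\}$, see Mullin and Wallis \cite{MW}. More generally, a $2$-$(n,k,\lambda)$ design with two orthogonal $(1,\mu)$-resolutions is a \emph{Kirkman square} $KS_k(n;\mu,\lambda)$. For triple systems, mutual and joint orthogonality are surveyed by Colbourn and Rosa \cite{CR}, and the existence of $KS_3(n;1,1)$ was settled, apart from a short list of orders, by Colbourn, Lamken, Ling and Mills \cite{CLLM}. The closest earlier results for arbitrary block size are due to Lamken. She proved that an $S(2,k,n)$ with $d$ mutually orthogonal parallelisms exists for every large admissible $n$ \cite{Lamken2009}, and later established the asymptotic existence of $KS_k(n;1,k-1)$ \cite{Lamken2015}.

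The case $t\geq3$ has been studied since the 1970s. A \emph{generalized Room square} of degree $k$ and order $n$ is a pair of orthogonal parallelisms of the complete $k$-uniform hypergraph on $n$ points. Stiffler and Blake \cite{SB} constructed an infinite family of degree three, and Blake and Melkman \cite{BM} found a square of degree four and order $24$; see also Rosa's survey \cite{Rosa}. Orthogonal parallelisms were investigated for Steiner quadruple systems by Hartman \cite{Hartman}, and for $S(5,8,24)$ by Kramer, Magliveras and Mesner \cite{KMM}. To our knowledge, no analogue of Lamken's theorem has been proved for any $t\geq3$. All of these works address cases of the following existence problem.

\begin{question}\label{q:main}
Fix the block size, and the strengths and indices of a design and of its resolutions. For which large $n$ can the resolutions be chosen orthogonal? In particular, do generalized Room squares of degree $k$ exist for all large multiples $n$ of $k$?
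\end{question}

\subsection{Main results}

We answer Question~\ref{q:main} in full. In fact, all orthogonality relations permitted by \eqref{eq:count} can be realized at once.

\begin{theorem}\label{thm:main}
Fix integers $k\geq t\geq2$ and $\lambda,d\geq1$, and pairs $(s_i,\mu_i)$ of positive integers with $s_i<t$ for $i\in[d]$. For every sufficiently large admissible $n$, there is a $t$-$(n,k,\lambda)$ design with an $(s_i,\mu_i)$-resolution $\cR_i$ for each $i\in[d]$, such that $(\cR_i)_{i\in I}$ is jointly orthogonal for every $I\subseteq[d]$ satisfying \eqref{eq:count}. Moreover, any two blocks share at most $t$ points, so no block is repeated if $k>t$.
\end{theorem}

For $I=\{i,j\}$, the inequality \eqref{eq:count} reads $b_ib_j\leq b_0$. If $s_i+s_j=t$, then $(n)_{s_i}(n)_{s_j}/(n)_t$ is greater than $1$ and tends to $1$. This gives the following characterization.

\begin{corollary}\label{cor:main}
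Fix parameters as in Theorem~\ref{thm:main}, and let $n$ be sufficiently large. A $t$-$(n,k,\lambda)$ design with mutually orthogonal $(s_i,\mu_i)$-resolutions, $i\in[d]$, exists if and only if $n$ is admissible and all distinct $i,j\in[d]$ satisfy
\[
s_i+s_j<t,\qquad\text{or}\qquad s_i+s_j=t\ \text{ and }\ \mu_i\mu_j(k)_t<\lambda(k)_{s_i}(k)_{s_j}.
\]
\end{corollary}

The last inequality always holds when $\mu_i=\mu_j=1$. For fixed parameters, $d\geq2$ and large $n$, we obtain the following special cases.
\begin{enumerate}
\item A generalized Room square of degree $k$ and order $n$ exists if and only if $k\mid n$. In that case the complete $k$-uniform hypergraph even has $d$ mutually orthogonal parallelisms.
\item A $t$-$(n,k,\lambda)$ design with $d$ mutually orthogonal parallelisms exists if and only if \eqref{eq:div} holds and $k\mid n$. For Steiner quadruple systems, this means $n\equiv4,8\pmod{12}$.
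\item For $1\leq s<k$, there are $d$ mutually orthogonal large sets of Steiner systems $S(s,k,n)$ if and only if $k\geq2s$ and $n$ satisfies the divisibility conditions for an $S(s,k,n)$.
\item A $KS_k(n;\mu,\lambda)$ exists if and only if $k\mid\mu n$, $\mu(k-1)\mid\lambda(n-1)$ and $\mu^2(k-1)<\lambda k$.
\end{enumerate}

We may also require some resolutions to refine others. Fix a tree on $\{0,1,\ldots,d\}$ with root $0$, in which each $i\in[d]$ has a parent $i^-<i$. Fix pairs $(s_i,\mu_i)$ of positive integers with $(s_0,\mu_0)=(t,\lambda)$ and $s_i<s_{i^-}$. Define $b_i$ by \eqref{eq:b}, now put $N_i=b_{i^-}/b_i$, and define admissibility as before. A set $I\subseteq[d]$ is \emph{closed} if $i^-\in I\cup\{0\}$ for all $i\in I$.

\begin{theorem}\label{thm:nested}
Fix $k\geq t\geq2$ and $d\geq1$, and a tree and pairs as above. For every sufficiently large admissible $n$, there is a $t$-$(n,k,\lambda)$ design with an $(s_i,\mu_i)$-resolution $\cR_i$ for each $i\in[d]$ such that
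\begin{enumerate}
\item[(i)] $\cR_i$ refines $\cR_{i^-}$ whenever $i^-\neq0$;
\item[(ii)] $(\cR_i)_{i\in I}$ is jointly orthogonal for every closed $I$ satisfying \eqref{eq:count};
\item[(iii)] any two blocks share at most $t$ points.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case in which $i^-=0$ for all $i$. As another example, take $k\geq3$ and a root with pair $(k,1)$, whose only child has pair $(2,1)$ and itself has two children with pair $(1,1)$. We find that, for all large $n\equiv k\pmod{k(k-1)}$, the $k$-subsets of $[n]$ can be partitioned into Kirkman squares $KS_k(n;1,1)$.

\subsection{Our approach}

As in \cite[Section~1]{Keevash2018}, we name the classes of a resolution by tuples of auxiliary vertices, and enlarge each block by the names of its classes. Every design condition then says that certain $t$-sets are covered a prescribed number of times. Orthogonality says that certain sets of auxiliary vertices are covered at most once, and these sets may have more than $t$ elements. We handle both requirements with one covering theorem.

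Let $\bk=(k_1,\ldots,k_p)$ be a vector of positive integers with sum $K>t$, and let $V=V_1\sqcup\cdots\sqcup V_p$. The \emph{type} of $S\subseteq V$ is $(|S\cap V_a|)_{a\in[p]}$. Let $\cT$ be the set of integer vectors $0\leq\tau\leq\bk$ with sum $t$. Let $\cF$ be a family of \emph{forbidden} subsets of $V$, each of size at least two. It is \emph{$C$-sparse} if, for every $S\subseteq V$, at most $C$ vertices $x\notin S$ have $S\cup\{x\}\in\cF$. A \emph{face} is a set of type at most $\bk$ that contains no forbidden set, and a \emph{facet} is a face of type $\bk$.

\begin{theorem}\label{thm:cover}
Fix $t\geq2$, the vector $\bk$, a constant $C\geq1$, positive integers $(m_\tau)_{\tau\in\cT}$, and a nonempty subset of $\cT$ whose members are called \emph{tight}. Let $n$ be sufficiently large, let $n/C\leq|V_a|\leq Cn$ for all $a$, and let $\cF$ be $C$-sparse. Assume the following.
\begin{enumerate}
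\item[(a)] For some $b>0$, the \emph{loads}
\[
\ell_\tau=b\prod_{a=1}^p\binom{k_a}{\tau_a}\Big/\binom{|V_a|}{\tau_a}
\]
satisfy $|\ell_\tau-m_\tau|\leq C/n$ for tight $\tau$, and $\ell_\tau\leq m_\tau-1/C$ for all other $\tau\in\cT$.
\item[(b)] The facets can be given integer weights so that, for every face of a tight type $\tau$, the facets containing it have total weight $m_\tau$.
\end{enumerate}
Then there is a set $\cQ$ of facets such that
\begin{enumerate}
\item[(i)] every face of type $\tau\in\cT$ lies in at most $m_\tau$ members of $\cQ$, with equality if $\tau$ is tight;
\item[(ii)] distinct members of $\cQ$ share at most $t$ vertices.
\end{enumerate}
\end{theorem}

Intersection bounds like (ii) occur in the approximate packings of Frankl and F\"uredi \cite{FF} and in the well separated decompositions of \cite{GKLO}. We enforce (ii) by the random selectors of Wang, Li and Shi \cite{WLS}, which make two sets with $t+1$ common vertices compete for an object that can be used only once. Their selectors put symbols on vertices. Since we need arbitrary multiplicities $m_\tau$, ours put colors on $t$-sets. To express these colors in Keevash's framework, we realize them as orbits of a permutation group. The group comes from the valuation function construction for extending partial automorphisms, as used by Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril \cite{HKN}.

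Section~\ref{sec:prelim} collects two facts about resolutions and the form of Keevash's theorem that we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:cover}, assuming three lemmas, and deduces Theorem~\ref{thm:nested}. Section~\ref{sec:lemmas} proves those lemmas, and Section~\ref{sec:conclusion} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

Asymptotic notation refers to $n\to\infty$. All implied constants and rates of convergence depend only on the parameters declared to be fixed.

\subsection{Counting conditions and signed resolutions}

In this subsection we work in the setting of Theorem~\ref{thm:nested}. Put $r_i=s_{i^-}-s_i$ and $r_I=\sum_{i\in I}r_i$. For $0\leq i\leq d$, let $A_i\subseteq[d]$ be the set of nonroot nodes on the path from $0$ to $i$. Then $r_{A_i}=t-s_i$ and $\prod_{j\in A_i}N_j=b_0/b_i$. For $i\in[d]$ we have
\begin{equation}\label{eq:N}
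N_i=\frac{\mu_{i^-}}{\mu_i}\cdot\frac{(n-s_i)_{r_i}}{(k-s_i)_{r_i}}.
\end{equation}
The first lemma shows that, for large $n$, the inequality \eqref{eq:count} can hold only with a constant factor to spare.

\begin{lemma}\label{lem:count}
For every nonempty closed $I$ there is a constant $\theta_I>0$ such that
\[
\frac{b_0}{\prod_{i\in I}N_i}=\bigl(\theta_I+O(1/n)\bigr)n^{t-r_I}.
\]
For large $n$, the inequality \eqref{eq:count} holds if and only if either $r_I>t$, or $r_I=t$ and $\theta_I<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:N}, there is a constant $\theta_I>0$ with
\[
\frac{b_0}{\prod_{i\in I}N_i}=\theta_I\,\frac{(n)_t}{\prod_{i\in I}(n-s_i)_{r_i}}.
\]
This proves everything except that \eqref{eq:count} fails when $r_I=t$ and $\theta_I=1$. In that case, choose $j\in I$ with $s=s_j$ minimal. Since $I$ is closed, $A_j\subseteq I$. The nodes of $A_j$ contribute $(n-s)_{t-s}$ to the denominator on the right. There remain $s\geq1$ linear factors, each at most $n-s$. Hence the denominator is smaller than $(n-s)_{t-s}(n)_s=(n)_t$, and \eqref{eq:count} fails.
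\end{proof}

A \emph{signed $(s,\mu)$-design} is a function $\binom{[n]}k\to\Z$ whose values on the $k$-sets containing any given $s$-set sum to $\mu$. Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson} proved that one exists whenever $n\geq k+s$ and \eqref{eq:div} holds with $(s,\mu)$ in place of $(t,\lambda)$.

\begin{lemma}\label{lem:signed}
Let $n\geq k+t$ be admissible, and let $Y_i$ be a set of size $N_i$ for $i\in[d]$. There is a function $z:\binom{[n]}k\times Y_1\times\cdots\times Y_d\to\Z$ with the following property for every $0\leq i\leq d$. If we fix any $y_j\in Y_j$ for $j\in A_i$, and sum $z(B,y_1,\ldots,y_d)$ over the remaining $y_j$, then the resulting function of $B$ is a signed $(s_i,\mu_i)$-design.
\end{lemma}

\begin{proof}
Choose a signed $(s_i,\mu_i)$-design $z_i$ for each $0\leq i\leq d$, and an element $y_i^*\in Y_i$ for each $i\in[d]$. We define functions $z^{(i)}(B,y_1,\ldots,y_i)$ that have the stated property at the nodes $0,\ldots,i$. Start with $z^{(0)}=z_0$, and put
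\[
z^{(i)}=z^{(i-1)}\one_{y_i=y_i^*}+z_i(B)\bigl(1-N_i\one_{y_i=y_i^*}\bigr)\prod_{j\in[i]\setminus A_i}\one_{y_j=y_j^*}.
\]
Summing over $y_i$ gives $z^{(i-1)}$, so the property persists at earlier nodes.

Now fix $(y_j)_{j\in A_i}$, where $A_i=A_{i^-}\cup\{i\}$, and sum over the other $y_j$. If $y_i\neq y_i^*$, the result is $z_i$. If $y_i=y_i^*$, it is $z'-(N_i-1)z_i$, where $z'$ is a signed $(s_{i^-},\mu_{i^-})$-design. By double counting and \eqref{eq:N}, the function $z'$ is also a signed $(s_i,N_i\mu_i)$-design. So in both cases we obtain a signed $(s_i,\mu_i)$-design. Take $z=z^{(d)}$.
\end{proof}

\subsection{Decompositions of labelled complexes}

The notions below come from \cite[Section~2]{Keevash2018}. Let $R$ be a set of $L\geq t$ \emph{roles}, and let $\Sigma$ be a group of permutations of $R$. An \emph{$R$-complex} $\Phi$ consists of a set $\Phi_B$ of injective maps with domain $B$ for each $B\subseteq R$, such that all restrictions of these maps again belong to $\Phi$. We write $V(\Phi)$ for the union of their images, and $\Phi_t$ for the set of maps whose domain has size $t$. For $\psi\in\Phi_B$ and $\sigma\in\Sigma$, let $\psi\sigma$ be the composition $\psi\circ\sigma$ with domain $\sigma^{-1}(B)$. The complex is \emph{$\Sigma$-adapted} if it contains all these maps. In that case $\Phi_t$ splits into \emph{orbits} $\psi\Sigma$.

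\begin{definition}
Let $R(h)$ be the $R$-complex of all maps $B\to R\times[h]$ of the form $x\mapsto(x,j_x)$. Consider an $R$-complex $H\subseteq R(h)$. For $F\subseteq V(H)$, let $H[F]$ consist of the maps of $H$ with image in $F$. A \emph{$\Phi$-embedding} of $H$ is an injection $g:V(H)\to V(\Phi)$ such that $g\circ\vartheta$ lies in $\Phi$ for every map $\vartheta$ of $H$. We call $\Phi$ \emph{$(\omega,h)$-extendable} if, for all such $H$ and $F$, each $\Phi$-embedding of $H[F]$ extends to at least $\omega|V(\Phi)|^{|V(H)\setminus F|}$ $\Phi$-embeddings of $H$.
\end{definition}

\begin{definition}
Let $\Phi$ be $\Sigma$-adapted with $\nu=|V(\Phi)|$, and let $\Sigma_t$ be the set of restrictions of members of $\Sigma$ to $t$-subsets of $R$. A \emph{system} $\gamma$ consists of a finite index set $\cJ$ and integers $\gamma_{J,\vartheta}$ for $J\in\cJ$ and $\vartheta\in\Sigma_t$.
\begin{itemize}
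\item For $(J,\phi)\in\cJ\times\Phi_R$, the \emph{molecule} $v_{J,\phi}\in\Z^{\Phi_t}$ has entry $\gamma_{J,\vartheta}$ at $\phi\circ\vartheta$ for each $\vartheta\in\Sigma_t$, and zeros elsewhere. For $J\in\cJ$ and $\psi\in\Phi_B$ with $|B|=t$, the \emph{partial molecule} of $(J,\psi)$ has entry $\gamma_{J,\vartheta}$ at $\psi\circ\vartheta$ for each $\vartheta\in\Sigma_t$ with image $B$, and zeros elsewhere.
\item An \emph{atom} of a molecule is a nonzero vector obtained from it by setting all entries outside one orbit to zero. The system is \emph{elementary} if the set of all atoms is linearly independent. We write $U'\leq_\gamma U$ if $U-U'$ is a nonnegative integer combination of atoms.
\item Let $\gamma$ be elementary, and let $U$ be an integer combination of atoms. Then $U$ is \emph{$(\gamma,c,\omega)$-regular} if the pairs $(J,\phi)$ with $v_{J,\phi}\leq_\gamma U$ can be given weights in $[\omega\nu^{t-L},\omega^{-1}\nu^{t-L}]$ with the following property. For each atom, the total weight of the pairs whose molecule has this atom is between $1-c$ and $1+c$ times its coefficient in $U$.
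\end{itemize}
\end{definition}

\begin{lemma}[{Keevash \cite[Theorem~3.1]{Keevash2018}}]\label{lem:keevash}
Let $h=2^{50L^3}$ and $\delta=2^{-10^3L^5}$. There are $\omega_0>0$ and $\nu_0$, depending only on $L$ and $t$, with the following property. Let $\Phi$ be a $\Sigma$-adapted $R$-complex with $\nu>\nu_0$ vertices, let $\nu^{-\delta}<\omega<\omega_0$ and $0<c\leq\omega^{h^{20}}$, and let $U\in\Z^{\Phi_t}$. Suppose that
\begin{enumerate}
\item[(1)] the system $\gamma$ is elementary;
\item[(2)] $U$ is an integer combination of molecules;
\item[(3)] $U$ is $(\gamma,c,\omega)$-regular;
\item[(4)] $\Phi$ is $(\omega,h)$-extendable, and $v\leq_\gamma U$ for every partial molecule $v$.
\end{enumerate}
Then $U$ is the sum of $v_{J,\phi}$ over some set of pairs $(J,\phi)$.
\end{lemma}

This is a special case of the cited theorem, with $(q,r,D)=(L,t,1)$. That theorem asks, for each $J$, for extendability relative to the set of $\psi\in\Phi_t$ whose partial molecule is $\leq_\gamma U$. Under (4) this set is all of $\Phi_t$, so ordinary extendability suffices. The next lemma extends \cite[Lemma~2.9]{WLS} to arbitrary $\Sigma$ and $\cJ$, by the same deduction.

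\begin{lemma}\label{lem:special}
Fix $R$, $\Sigma$, $t$ and a family $\cJ$ of subsets of $R$, and let $h=2^{50L^3}$. For every $\eta>0$ there are $c>0$ and $\nu_1$ such that the following holds for every $\Sigma$-adapted, $(\eta,h)$-extendable $R$-complex $\Phi$ with $\nu>\nu_1$ vertices.

Let $\cO$ be the set of orbits of those maps of $\Phi$ whose domain is a $t$-subset of a member of $\cJ$. For $(J,\phi)\in\cJ\times\Phi_R$, let $u_{J,\phi}\in\Z^{\cO}$ be the indicator vector of $\{(\phi|_E)\Sigma:E\in\binom Jt\}$. Suppose that
\begin{enumerate}
\item[(A)] the all-one vector $\one\in\Z^{\cO}$ is an integer combination of the $u_{J,\phi}$;
\item[(B)] there are weights $y_{J,\phi}\in[\eta\nu^{t-L},\eta^{-1}\nu^{t-L}]$, one for each pair, such that every entry of $\sum y_{J,\phi}u_{J,\phi}$ lies in $[1-c,1+c]$.
\end{enumerate}
Then $\one$ is the sum of $u_{J,\phi}$ over some set of pairs $(J,\phi)$.
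\end{lemma}

\begin{proof}
Fix $0<\omega<\min\{\eta,\omega_0,1\}$, put $c=\omega^{h^{20}}$, and take $\nu_1\geq\nu_0$ with $\nu_1^{-\delta}<\omega$. Let $\gamma_{J,\vartheta}=1$ if the image of $\vartheta$ lies in $J$, and $\gamma_{J,\vartheta}=0$ otherwise. The maps $\phi\circ\vartheta$, where $\vartheta\in\Sigma_t$ has image $E$, form the orbit $(\phi|_E)\Sigma$. Different sets $E$ give different orbits, because $\phi$ is injective. Hence
\[
v_{J,\phi}=\sum_{O\in\cO}u_{J,\phi}(O)\one_O.
\]
By (A), every $O\in\cO$ occurs in some molecule, so the atoms are exactly the vectors $\one_O$ with $O\in\cO$. Their supports are disjoint, which gives (1).

Put $U=\sum_{O\in\cO}\one_O$. Then (A) gives (2). Every molecule is $\leq_\gamma U$, so (B) gives (3). For $\psi\in\Phi_B$ with $|B|=t$, the partial molecule of $(J,\psi)$ is the atom $\one_{\psi\Sigma}$ if $B\subseteq J$, and is zero otherwise. Thus (4) holds, and Lemma~\ref{lem:keevash} applies.
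\end{proof}

\section{Proofs of Theorems~\ref{thm:cover} and~\ref{thm:nested} via Keevash's theorem}\label{sec:proof}

\paragraph{Proof overview.}
We give each face of type $\tau\in\cT$ a palette of $m_\tau$ colors, and aim to cover each colored $t$-face exactly once. The available pieces are colored facets that agree with random selectors, together with single colored faces of nontight type, which take up unused capacity. Lemmas~\ref{lem:roles} and~\ref{lem:orbits} put this problem in the setting of Lemma~\ref{lem:special}. Lemmas~\ref{lem:extension}, \ref{lem:lattice} and~\ref{lem:fractional} then supply the extension counts, an integer solution and a fractional solution.

\medskip
We work in the setting of Theorem~\ref{thm:cover}. We speak of types for any set whose elements have been assigned parts in $[p]$, and write $m(e)=m_\tau$ for a $t$-set $e$ of type $\tau\in\cT$. A \emph{coloring} of a set $S$ of type at most $\bk$ assigns an element of $\Z_{m(e)}$ to each $e\in\binom St$. Subsets of a colored set carry the restricted coloring.

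For each face $S$ of size $t+1$, choose a \emph{selector} $\chi_S$, that is, a coloring of $S$. The choices are uniform and independent, so each coloring of $S$ has probability
\[
\pi(S)=\prod_{e\in\binom St}m(e)^{-1},
\]
which depends only on the type of $S$. A colored face is \emph{allowed} if each of its $(t+1)$-subsets $S$ carries the coloring $\chi_S$. In particular, all colored faces of size at most $t$ are allowed. A \emph{piece} is either an allowed colored facet or a colored $t$-face of nontight type. For a colored face $X$, let $\partial X$ be the indicator vector of the set of colored $t$-faces that it contains.

\begin{definition}
A \emph{pattern} consists of a finite set $W$, a part $a(y)\in[p]$ for each $y\in W$, a family $\cW$ of subsets of $W$, and a color in $\Z_{m(e)}$ for each $t$-set $e\in\cW$. We require that $\cW$ is closed under taking subsets, contains all singletons, and contains only sets of type at most $\bk$. Each subset of $W$ induces a pattern by restriction. An \emph{embedding} of the pattern is an injection $g:W\to V$ with $g(y)\in V_{a(y)}$ that maps every member of $\cW$, together with its coloring, to an allowed colored face.
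\end{definition}

We now build a highly symmetric pattern of roles. Let $P$ be an abstract set of type $\bk$, and let $\cC=\prod_{e\in\binom Pt}\Z_{m(e)}$ be the additive group of its colorings. Put
\[
R=P\times\cC,\qquad L=|R|,\qquad h=2^{50L^3}.
\]
The role $(u,f)$ has \emph{position} $u$ and belongs to the same part as $u$. A set of roles is \emph{transversal} if its elements have distinct positions. A transversal $t$-set $\{(u,f_u):u\in e\}$ receives the color
\begin{equation}\label{eq:color}
\sum_{u\in e}f_u(e)\in\Z_{m(e)}.
\end{equation}
With its transversal sets and these colors, $R$ is a pattern. Let $\Sigma$ be the group of all permutations of $R$ that preserve parts, transversal sets and colors.

\begin{lemma}\label{lem:roles}
\begin{enumerate}
\item[(i)] For every $f\in\cC$, some transversal $K$-set has coloring $f$ when its elements are identified with their positions.
\item[(ii)] Every part-preserving bijection between two transversal $t$-sets of the same color extends to an element of $\Sigma$.
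\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $u_e\in e$ for each $e\in\binom Pt$. Put $f_u(e)=f(e)$ if $u=u_e$, and $f_u(e)=0$ otherwise. Then $\{(u,f_u):u\in P\}$ is as required.

For (ii), note that every part-preserving permutation $\alpha$ of $P$ gives an element $(u,f)\mapsto(\alpha(u),f\circ\alpha^{-1})$ of $\Sigma$. After composing with one of these, we may assume that the bijection has the form $(u,f_u)\mapsto(u,f'_u)$ for $u\in e$, where $e\in\binom Pt$. Put $g_u=f'_u-f_u$ for $u\in e$. The two colors agree, so $\sum_{u\in e}g_u(e)=0$.

For each $t$-set $e'\neq e$ in $P$, choose one $v\in e'\setminus e$ and put $g_v(e')=-\sum_{u\in e\cap e'}g_u(e')$. Set all remaining values of the functions $g_v$, $v\notin e$, equal to zero. Now $\sum_{u\in e'}g_u(e')=0$ for every $e'\in\binom Pt$. By \eqref{eq:color}, the map $(u,f)\mapsto(u,f+g_u)$ lies in $\Sigma$, and it extends the given bijection.
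\end{proof}

For $B\subseteq R$, let $\Phi_B$ be the set of embeddings of the pattern induced on $B$. Let $\cJ$ consist of all transversal $K$-sets and all transversal $t$-sets of nontight type. For $(J,\phi)\in\cJ\times\Phi_R$, the set $\phi(J)$, colored as $J$ is, is a piece, which we denote by $X_{J,\phi}$. Define $\cO$ and $u_{J,\phi}$ as in Lemma~\ref{lem:special}.

\begin{lemma}\label{lem:orbits}
For every choice of selectors, $\Phi$ is a $\Sigma$-adapted $R$-complex with $V(\Phi)=V$. There is a bijection between $\cO$ and the colored $t$-faces under which $u_{J,\phi}=\partial X_{J,\phi}$.
\end{lemma}

\begin{proof}
Restrictions of embeddings are embeddings, and so are their compositions with elements of $\Sigma$. Since no singleton is forbidden, $V(\Phi)=V$.

Every transversal $t$-set lies in a transversal $K$-set. Hence $\cO$ consists of the orbits of the maps $\psi\in\Phi_E$ with $E$ a transversal $t$-set. Associate with such a map the face $\psi(E)$ with the color of $E$. This colored face depends only on the orbit of $\psi$, and every colored $t$-face arises by Lemma~\ref{lem:roles}(i). If $\psi$ and $\psi'$ give the same colored face, then $\psi^{-1}\circ\psi'$ extends to some $\sigma\in\Sigma$ by Lemma~\ref{lem:roles}(ii), and $\psi'=\psi\sigma$. We therefore have a bijection, and it takes the orbits $(\phi|_E)\Sigma$ with $E\in\binom Jt$ to the colored $t$-faces of $X_{J,\phi}$.
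\end{proof}

The following three lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:extension}
For large $n$, the selectors can be chosen so that the following holds. For every pattern $(W,\cW)$ with $|W|\leq Lh$ and every $W_0\subseteq W$, each embedding of the pattern induced on $W_0$ extends to
\begin{equation}\label{eq:extension}
(1+o(1))\prod_{y\in W\setminus W_0}|V_{a(y)}|\prod_{\substack{S\in\cW,\ |S|=t+1\\ S\not\subseteq W_0}}\pi(S)
\end{equation}
embeddings of the whole pattern. The error term is uniform over all these choices.
\end{lemma}

From now on, fix selectors as in Lemma~\ref{lem:extension}.

\begin{lemma}\label{lem:lattice}
The all-one vector on the colored $t$-faces is an integer combination of the vectors $\partial X$, where $X$ ranges over the pieces.
\end{lemma}

\begin{lemma}\label{lem:fractional}
The pieces can be given weights $w(X)=\Theta(n^{t-|X|})$ such that the pieces containing any given colored $t$-face have total weight $1+o(1)$, uniformly over all colored $t$-faces.
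\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We verify the hypotheses of Lemma~\ref{lem:special}, noting that $\nu=|V|=\Theta(n)$.

Let $H\subseteq R(h)$ be an $R$-complex, and let $F\subseteq V(H)$. Form a pattern on $V(H)$ whose sets are the images of those maps of $H$ that have transversal domain. Parts and colors are inherited from $R$ through the first coordinate. Since $H$ is closed under restriction, the embeddings of this pattern are exactly the $\Phi$-embeddings of $H$. In the same way, the pattern induced on $F$ corresponds to $H[F]$. As $|V(H)|\leq Lh$, the count \eqref{eq:extension} shows that $\Phi$ is $(\eta,h)$-extendable for every sufficiently small constant $\eta>0$.

Let $X$ be a piece, and let $M(X)$ be the number of pairs $(J,\phi)$ with $X_{J,\phi}=X$. By Lemma~\ref{lem:roles}(i), there are $J\in\cJ$ and a bijection $J\to X$ preserving parts and colors. Since $X$ is allowed, this bijection lies in $\Phi_J$. By \eqref{eq:extension}, it has $\Omega(n^{L-|X|})$ extensions in $\Phi_R$. The matching upper bound on $M(X)$ is immediate, so $M(X)=\Theta(n^{L-|X|})$.

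In particular, every piece equals some $X_{J,\phi}$, and (A) follows from Lemmas~\ref{lem:orbits} and~\ref{lem:lattice}. For (B), put $y_{J,\phi}=w(X)/M(X)$, where $X=X_{J,\phi}$. Then $y_{J,\phi}=\Theta(n^{t-L})$, and
\[
\sum_{J,\phi}y_{J,\phi}u_{J,\phi}=\sum_Xw(X)\,\partial X
\]
has all entries $1+o(1)$. Choose the constant $\eta$ small enough for both extendability and the range of the weights. This determines $c$, and (B) holds once $n$ is large.

Lemma~\ref{lem:special} now yields a list of pieces in which every colored $t$-face occurs exactly once. Suppose that two colored facets in the list have $t+1$ common vertices, forming a set $S$. Both are allowed, so both induce $\chi_S$ on $S$. They then share a colored $t$-face, which is impossible. Since $K>t$, the underlying facets are thus distinct, and they form a set $\cQ$ satisfying (ii).

Finally, a face of type $\tau\in\cT$ has $m_\tau$ colorings, and the members of $\cQ$ containing it use different ones. If $\tau$ is tight, all these colorings are used by facets, since no other piece contains the face. This proves (i).
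\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We set up an instance of Theorem~\ref{thm:cover}. The first part is $V_1=[n]$, with $k_1=k$, and its vertices are called points. For each $i\in[d]$, put $q_i=\lceil N_i^{1/r_i}\rceil$ and add $r_i$ parts \emph{belonging to $i$}. Each of them is a copy of $\Z_{q_i}$ and has $k_a=1$. By \eqref{eq:N}, all parts have size $\Theta(n)$. Also $K>k\geq t$.

An \emph{$i$-tuple} is a set consisting of one vertex from each part belonging to $i$. We forbid exactly $q_i^{r_i}-N_i$ of the $i$-tuples. If $r_i=1$, this number is zero. In general,
\begin{equation}\label{eq:q}
0\leq q_i^{r_i}-N_i\leq q_i^{r_i}-(q_i-1)^{r_i}\leq r_iq_i^{r_i-1},
\end{equation}
so we can choose the forbidden tuples among those whose entries have sum in $\{0,\ldots,r_i-1\}\subseteq\Z_{q_i}$. The resulting family $\cF$ is $t$-sparse. Let $Y_i$ be the set of the remaining $N_i$ $i$-tuples. The facets are then the sets
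\[
B\cup y_1\cup\cdots\cup y_d\qquad\text{with }B\in\tbinom{[n]}k\text{ and }y_i\in Y_i.
\]
We take $b=b_0$, and choose the numbers $m_\tau$ in three steps.

First, for $0\leq i\leq d$, let $\tau^{(i)}$ be the type of a set consisting of $s_i$ points and a $j$-tuple for each $j\in A_i$. These are distinct members of $\cT$, and we declare them to be the tight types, with $m_{\tau^{(i)}}=\mu_i$. By \eqref{eq:b} and \eqref{eq:q},
\[
\ell_{\tau^{(i)}}=b_0\cdot\frac{\mu_i}{b_i}\prod_{j\in A_i}q_j^{-r_j}=\mu_i\prod_{j\in A_i}\frac{N_j}{q_j^{r_j}}=\mu_i+O(1/n).
\]
Second, for each closed $I$ with $r_I=t$ and $\theta_I<1$, let $\tau^I$ be the type of a set consisting of an $i$-tuple for each $i\in I$. It involves no points, so it is not tight. Put $m_{\tau^I}=1$. By Lemma~\ref{lem:count},
\[
\ell_{\tau^I}\leq\frac{b_0}{\prod_{i\in I}N_i}=\theta_I+O(1/n),
\]
which is bounded away from $1$. Third, every other type $\tau\in\cT$ has load $O(1)$, and we let $m_\tau$ be a constant exceeding this bound by at least one.

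Thus (a) holds for a suitable constant $C$. Lemma~\ref{lem:signed} is exactly (b). Let $\cQ$ be given by Theorem~\ref{thm:cover}, and take one block $Q\cap[n]$ for each $Q\in\cQ$. We say that this block \emph{carries} the tuples $y_1,\ldots,y_d$ contained in $Q$.

Since $\tau^{(0)}$ is tight, the blocks form a $t$-$(n,k,\lambda)$ design. Since $\tau^{(i)}$ is tight, the blocks carrying prescribed tuples $y_j\in Y_j$, $j\in A_i$, form an $s_i$-$(n,k,\mu_i)$ design. Let $\cR_i$ be the resolution with these classes. Then (i) follows from $A_{i^-}\subseteq A_i$, and (iii) from Theorem~\ref{thm:cover}(ii).

For (ii), let $I$ be a closed set satisfying \eqref{eq:count}. Suppose that two blocks lie in the same class of $\cR_i$ for every $i\in I$. Then their facets share an $i$-tuple for every $i\in I$. By Lemma~\ref{lem:count}, either $r_I>t$, or $r_I=t$ and $\theta_I<1$. The first case contradicts Theorem~\ref{thm:cover}(ii). In the second, a face of type $\tau^I$ lies in two members of $\cQ$, contradicting $m_{\tau^I}=1$. This proves Theorem~\ref{thm:nested}, and with it Theorem~\ref{thm:main}.
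\end{proof}

\section{Proofs of Lemmas~\ref{lem:extension}, \ref{lem:lattice} and~\ref{lem:fractional}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:extension}}

Suppose first that $W\setminus W_0=\{y\}$. Before choosing the selectors, fix the pattern and a part-preserving injection $g:W_0\to V$ that maps each member of $\cW$ contained in $W_0$ to a face. For $x\in V_{a(y)}$, let $g_x$ extend $g$ by $y\mapsto x$. Call $x$ \emph{eligible} if $g_x$ is injective and maps every member of $\cW$ to a face. A vertex that is not eligible either lies in $g(W_0)$ or forms a forbidden set with a subset of $g(W_0)$. As $\cF$ is $C$-sparse, there are at most $Lh+2^{Lh}C$ such vertices.

For eligible $x$, let $\mathcal E_x$ be the event that, for each $(t+1)$-set $S\in\cW$ containing $y$, the selector of $g_x(S)$ is the coloring transported from $S$. The sets $g_x(S)$ are distinct, so $\mathcal E_x$ has probability $\prod_S\pi(S)$, which is bounded below by a positive constant. Each of these sets has $x$ as its only vertex outside $g(W_0)$. Hence the events $\mathcal E_x$ depend on disjoint sets of selectors and are independent. By Hoeffding's inequality, the number of events that occur is within $n^{2/3}$ of its mean, except with probability at most $2\exp(-2n^{1/3}/C)$.

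Up to isomorphism there are boundedly many patterns on at most $Lh$ elements, and there are $O(n^{Lh})$ choices of $g$. By the union bound, some choice of selectors satisfies all these estimates. Fix such a choice. If $g$ is an embedding, then $g_x$ is an embedding if and only if $x$ is eligible and $\mathcal E_x$ occurs. This proves \eqref{eq:extension} when $|W\setminus W_0|=1$.

In general, add the elements of $W\setminus W_0$ one at a time, and apply this estimate to the successive induced patterns. Each $(t+1)$-set $S\in\cW$ with $S\not\subseteq W_0$ contributes the factor $\pi(S)$ exactly once, when its last element is added. Multiplying at most $Lh$ uniform estimates gives \eqref{eq:extension}. \qed

\subsection{Proof of Lemma~\ref{lem:lattice}}

Let $\Lambda$ be the integer span of the vectors $\partial X$, where $X$ is a piece. We first show that $\partial X\in\Lambda$ for every colored facet $X$, allowed or not. The argument uses the octahedral cancellation familiar from \cite{GJ,Wilson}.

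Let $Q$ be the facet underlying $X$, and let $Q'=\{x':x\in Q\}$ be a disjoint abstract copy of $Q$ with the same parts. For $A\subseteq Q$, put
\[
Q_A=A\cup\{x':x\in Q\setminus A\}.
\]
Define a pattern on $Q\cup Q'$ by letting $\cW$ consist of all subsets of the sets $Q_A$ with $|A|\leq t$. A $t$-set in $\cW$ receives the color that $X$ gives to the set obtained from it by dropping the primes. The members of $\cW$ inside $Q$ have size at most $t$, so the identity map on $Q$ is an embedding of the induced pattern. Since $2K\leq Lh$, Lemma~\ref{lem:extension} extends it to an embedding $g$ of the whole pattern.

Let $A\subseteq Q$ be arbitrary. Every $t$-subset $e$ of $Q_A$ lies in $Q_{e\cap Q}$, and hence in $\cW$. So $g(e)$ is a colored $t$-face, and we let $u_A$ be the indicator vector of $\{g(e):e\in\binom{Q_A}t\}$. Then $u_Q=\partial X$. If $|A|\leq t$, then $g(Q_A)$ is an allowed colored facet, so $u_A\in\Lambda$. If $|A|>t$, we claim that
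\[
\sum_{A'\subseteq A}(-1)^{|A'|}u_{A'}=0.
\]
Indeed, given a $t$-set $e\in\cW$, choose $x\in A$ such that neither $x$ nor $x'$ lies in $e$. Adding or removing $x$ pairs up the sets $A'\subseteq A$ with $e\subseteq Q_{A'}$, and paired sets have opposite signs. By induction on $|A|$, we conclude that $u_A\in\Lambda$ for all $A$. In particular, $\partial X\in\Lambda$.

Now give every facet the zero coloring, and combine the vectors $\partial X$ with the integer weights from (b). We obtain $u\in\Lambda$ such that, for every face $e$ of tight type, $u(e,0)=m(e)$ and $u(e,\zeta)=0$ for all colors $\zeta\neq0$. By (b), each such $e$ lies in a facet. Subtracting two colorings of this facet that differ only at $e$ shows that $\one_{(e,\zeta)}-\one_{(e,0)}\in\Lambda$. Adding all these differences to $u$ gives a vector in $\Lambda$ that equals $1$ at every colored face of tight type. Every other colored $t$-face is itself a piece, so the remaining entries can be corrected one at a time. \qed

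\subsection{Proof of Lemma~\ref{lem:fractional}}

Put
\[
\rho=\prod_{S\in\binom P{t+1}}\pi(S)\qquad\text{and}\qquad Z=\rho\,|\cC|\prod_{a=1}^p\binom{|V_a|}{k_a}.
\]
Fix a colored $t$-face $(e,\zeta)$ of type $\tau$, a set $e_0\subseteq P$ of the same type, and a part-preserving bijection $g_0:e_0\to e$. Exactly $|\cC|/m_\tau$ colorings of $P$ give $e_0$ the color $\zeta$. Each of them makes $P$, with all its subsets, into a pattern. By Lemma~\ref{lem:extension}, the map $g_0$ extends to $(1+o(1))\rho\prod_a|V_a|^{k_a-\tau_a}$ embeddings of that pattern.

An allowed colored facet containing $(e,\zeta)$ arises from exactly $\prod_a(k_a-\tau_a)!$ pairs consisting of a coloring and an extension. Indeed, this is the number of part-preserving bijections from $P$ to the facet that extend $g_0$, and each bijection determines the coloring. Hence the number of allowed colored facets containing $(e,\zeta)$ is
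\begin{equation}\label{eq:degree}
(1+o(1))\frac{\rho\,|\cC|}{m_\tau}\prod_{a=1}^p\binom{|V_a|-\tau_a}{k_a-\tau_a}=(1+o(1))\,\frac Zb\cdot\frac{\ell_\tau}{m_\tau},
\end{equation}
where we used the identity $\binom{x-i}{j-i}\binom xi=\binom xj\binom ji$.

Give each allowed colored facet the weight $b/Z$. There is a tight type, so (a) implies $b=\Theta(n^t)$, and this weight is $\Theta(n^{t-K})$. Give each colored $t$-face of nontight type $\tau$ the weight $1-\ell_\tau/m_\tau$, which lies in $[1/(Cm_\tau),1]$ by (a). By \eqref{eq:degree}, the facets contribute $\ell_\tau/m_\tau+o(1)$ at a colored face of type $\tau$. If $\tau$ is tight, this is $1+o(1)$ by (a). Otherwise, the weight of the face itself brings the total to $1+o(1)$. \qed

\section{Concluding remarks}\label{sec:conclusion}

For fixed parameters and large $n$, admissibility and the inequality \eqref{eq:count} decide whether a design with prescribed orthogonal resolutions exists. The threshold depends on Keevash's theorem, and we have not made it explicit. Two natural questions arise when some of the parameters grow with $n$.

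The first concerns the number of resolutions. For $n\geq2k$, a fixed $k$-set shares a class with $n/k-1$ other sets in each parallelism, and orthogonality forces all of these to be different. Hence the complete $k$-uniform hypergraph has at most $\binom{n-k-1}{k-1}$ mutually orthogonal parallelisms. Theorem~\ref{thm:main} shows that the maximum tends to infinity along the multiples of $k$.

\begin{question}
For fixed $k\geq3$, what is the order of growth of the maximum number of mutually orthogonal parallelisms of the complete $k$-uniform hypergraph on $n$ points?
\end{question}

The second concerns the indices. Our proof uses the fact that, for fixed indices, a positive proportion of the cells of the array must be empty (Lemma~\ref{lem:count}). This need not hold when the indices depend on $n$.

\begin{question}
Fix $k\geq t\geq2$. Is there a threshold on $n$, independent of $\lambda,\mu_1,\mu_2$, beyond which admissibility and $N_1N_2\geq b_0$ guarantee a $t$-$(n,k,\lambda)$ design with orthogonal $(s_1,\mu_1)$- and $(s_2,\mu_2)$-resolutions?
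\end{question}

\end{document}
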